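\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\C{{\mathbb C}}
\def\Sch{{\mathcal S}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\WP{\mathcal{WP}^{\eps}}
\def\op{{\rm op}}
\def\e{{\rm e}}
\def\Hs{H^{\rm sub}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Codimension one crossings without transversality]{Propagation of wave packets through codimension one crossings without transversality}
\author{Claude}
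\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-classical wave packets for systems whose two smooth eigenvalues cross on a hypersurface, and we allow the classical trajectory to be tangent to this hypersurface. For a contact of any finite order $m$, in any dimension, we approximate the solution in terms of classical quantities, uniformly in time and with an optimal remainder. The transition probability is of order $\eps^{(m+1)/2m}$, with an explicit constant. For $m\ge2$ the transferred wave is not a wave packet: it spreads along a curve over a length $\eps^{1/2m}$. With no assumption on the order of contact, the adiabatic approximation holds up to $O(\eps^{1/4})$, and this rate is attained.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the semi-classical system
\begin{equation}\label{system}
i\eps\partial_t\psi^\eps=\big(\widehat H(t)+\eps\widehat{\Hs}(t)\big)\psi^\eps,\qquad \psi^\eps(t_0)=\psi^\eps_0\in L^2(\R^d,\C^N),
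\end{equation}
on a time interval $I=[t_0,t_0+T]$. Hats denote Weyl quantization. The symbols are self-adjoint matrices depending on $t$ and on $z=(x,\xi)\in\R^{2d}$, and
\[
H=h_1\Pi_1+h_2\Pi_2
\]
has smooth eigenvalues and smooth eigenprojectors. The gap function and the crossing set are
\[
G=h_1-h_2,\qquad \Upsilon=\{(t,z):G(t,z)=0\}.
\]
The initial datum is a wave packet on the first mode,
\begin{equation}\label{data}
\psi^\eps_0=\widehat{\vec V_0}\,\WP_{z_0}\varphi_0,\qquad
\WP_{(q,p)}\varphi(x)=\eps^{-d/4}\e^{ip\cdot(x-q)/\eps}\varphi\Big(\frac{x-q}{\sqrt\eps}\Big),
\end{equation}
where $\varphi_0\in\Sch(\R^d)$, and $\vec V_0\in\mathcal C_0^\infty(\R^{2d},\C^N)$ is a unit vector in the range of $\Pi_1(t_0,z)$ for $z$ near~$z_0$. Let $z_1(t)$ be the trajectory of $h_1$ issued from $z_0$. The problem is to describe what is transferred to the second mode when $z_1(t)$ meets $\Upsilon$, at a time $t^\flat$.

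\medskip
The answer is known when the trajectory is \emph{transversal} to $\Upsilon$. G.~Hagedorn \cite[Chapter~5]{Hag94} treated Schr\"odinger operators, and A.~Watson and M.~Weinstein \cite{WW} treated Bloch bands. For general Hamiltonians, C.~Fermanian Kammerer, C.~Lasser and D.~Robert \cite{FLR1} showed that a second wave packet of size $\sqrt\eps$ is created. They computed its profile and obtained an error $O(\eps^{5/9})$ for $|t-t^\flat|\ge\eps^{2/9}$. In \cite{FLR2}, the same authors included a subprincipal symbol, carried the expansion to arbitrary order, and deduced Herman--Kluk type formulae for more general data. Both papers assume transversality at the crossing points. This is a real restriction: for a Schr\"odinger operator whose potential has a crossing on a hypersurface of $\R^d$, it fails for every momentum tangent to that hypersurface.

\medskip
Tangencies have been studied in other settings. For ordinary differential equations, a gap that vanishes to order $m$ produces transition amplitudes of size $\eps^{1/(m+1)}$, see \cite{BF,Hag89}. The same exponent governs stationary problems in one space dimension, by the work of M.~Assal, S.~Fujii\'e and K.~Higuchi \cite{AFH} and of K.~Higuchi, V.~Louatron and K.~Taira \cite{HLT}. In higher dimension, degenerate crossings are considered in \cite{DFJ} at leading order, with a view to resolvent estimates. For hyperbolic systems with contacts of finite order, I.~Kamotski and M.~Ruzhansky \cite{KR} proved that the terms of the Picard series are increasingly smoothing; see also \cite{RS}. To our knowledge, the wave that a wave packet emits at a tangency has not been determined.

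\medskip
We remove the transversality assumption from the main theorem of \cite{FLR1}. Suppose that $G(t,z_1(t))$ has a zero of order $m\ge1$ at $t^\flat$, and that $d_{t,z}G\neq0$ at the crossing point. Under a condition on the later returns of the emitted trajectory to $\Upsilon$, which is automatic in the setting of \cite{FLR1,FLR2}, our main result (Theorem~\ref{thm:main}) states that
\[
\psi^\eps(t)=\psi_1^\eps(t)+\psi_2^\eps(t)+O(r_m(\eps))\qquad\text{uniformly for } t\in I.
\]
Here $\psi_1^\eps$ is the adiabatic approximation, $\psi_2^\eps$ is an explicit integral of wave packets over the time of the hop, and
\begin{equation}\label{def:rm}
r_1(\eps)=\eps|\log\eps|,\qquad r_2(\eps)=\eps^{3/4}|\log\eps|^{1/2},\qquad r_m(\eps)=\eps^{\frac14+\frac1m}\quad(m\ge3).
\end{equation}
These remainders are optimal, including the logarithms. After the crossing one has
\[
\|\psi_2^\eps(t)\|_{L^2}^2=\big(c^\flat+o(1)\big)\,\eps^{\frac{m+1}{2m}}
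\]
with an explicit constant $c^\flat$ (Theorem~\ref{thm:tangent} and Corollary~\ref{cor:transversal}). Thus a simple tangency has a transition probability of order $\eps^{3/4}$. This differs from the transversal order $\eps$ and from the order $\eps^{2/3}$ of the one-dimensional theory.

The exponent has a simple interpretation. The packet overlaps $\Upsilon$ during a time $\eta=\eps^{1/2m}$. In each time span $\sqrt\eps$ it emits a wave of norm $\sqrt\eps$. The two Hamiltonian vector fields differ, so these $\eta/\sqrt\eps$ waves are laid side by side in phase space, and their squared norms add up.

\medskip
For $m=1$ we recover the approximation of \cite{FLR1} with the error $O(\eps/|t-t^\flat|)$. We also prove a bound $O(\eps^{1/4})$ for arbitrary contact (Theorem~\ref{thm:adiabatic}), and an expansion to any order that needs no transversality and is uniform in time (Theorem~\ref{thm:all}). No gap condition at infinity is used. We do not discuss the initial value representations of \cite{FLR2}.

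\medskip
The projected equations, and the reading of the transition term as a time integral of wave packets, come from \cite{FLR1}. Series over hopping times also appear in \cite{KR,FLR2,LZ}. The new step is a sharp estimate of the term with two hops. It rests on a van der Corput lemma for wave packets (Lemma~\ref{lem:vdc}), and it makes super-adiabatic projectors and boundary layers unnecessary.

\section{Preliminary results}

\subsection{Function spaces and wave packets}
The following hypotheses hold throughout. The symbols $H,\Hs,h_j,\Pi_j$ are smooth on $\R\times\R^{2d}$, and $\Pi_1,\Pi_2$ are complementary orthogonal projectors. The symbols $H,\Hs,h_1,h_2$ are subquadratic, that is, their $z$-derivatives of order at least two are bounded. The associated propagators are then unitary and, for bounded times, uniformly bounded for the norms
\[
\|f\|_{\Sigma^k_\eps}=\sup_{|\alpha|+|\beta|\le k}\|x^\alpha(\eps\partial_x)^\beta f\|,
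\]
see \cite{MaRo} and \cite[Section~2.1]{FLR1}. Here $0<\eps\le1/2$, and $\|\cdot\|$ is the $L^2$ norm. Scalar products are linear in the first argument. We write $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$, so that $\widehat a\,\widehat b$ has the symbol $ab+\frac\eps{2i}\{a,b\}+\cdots$. We write $\widehat a=\op_\eps(a)$ and use the standard symbolic calculus \cite{Zw}.

For $X=(\alpha,\beta)\in\R^{2d}$, let $L_X=\beta\cdot y-\alpha\cdot D_y$. Then $\e^{iL_X}\phi(y)=\e^{-i\alpha\cdot\beta/2}\e^{i\beta\cdot y}\phi(y-\alpha)$. Direct computation gives, for $z=(q,p)$ and $z'=(q',p')$,
\begin{align}
\widehat a\;\WP_z&=\WP_z\,\op_1\big(a(z+\sqrt\eps\,\cdot)\big),\label{intertwine}\\
(\WP_z)^{-1}\WP_{z'}&=\e^{-\frac i{2\eps}(p+p')\cdot(q'-q)}\,\e^{iL_{z'-z}/\sqrt\eps}.\label{group}
\end{align}
If $\phi,\phi'$ stay in a bounded subset of $\Sch=\Sch(\R^d,\C^N)$, then $X\mapsto\langle\e^{iL_X}\phi,\phi'\rangle$ stays in a bounded subset of $\Sch(\R^{2d})$. Hence, for every $M$,
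\begin{equation}\label{overlap}
|\langle\WP_z\phi,\WP_{z'}\phi'\rangle|\le C_M\big\langle(z-z')/\sqrt\eps\big\rangle^{-M}.
\end{equation}
For the same reason, if $X\ne0$, the spectral measure of $L_X$ in the state $\phi$ has a Schwartz density,
\begin{equation}\label{def:rho}
\rho_{X,\phi}(\lambda)=\frac1{2\pi}\int_\R\e^{-i\sigma\lambda}\langle\e^{i\sigma L_X}\phi,\phi\rangle\,d\sigma\ \ge0.
\end{equation}

\subsection{Classical quantities and propagation on one mode}
Let $\Phi_j^{t,s}$ be the flow of $J\nabla_zh_j=(\partial_\xi h_j,-\partial_xh_j)$, and let $F_j(t,s,z)=\partial_z\Phi_j^{t,s}(z)$. The action along the trajectory is $S_j(t,s,z)=\int_s^t(p\cdot\dot q-h_j)\,dr$. With $z=(q,p)$ and $\Phi_j^{t,s}(z)=(Q,P)$, its differential in $(t,s,z)$ is
\begin{equation}\label{dS}
dS_j=P\cdot dQ-h_j(t,Q,P)\,dt-p\cdot dq+h_j(s,z)\,ds.
\end{equation}
The metaplectic operator $\M_j(t,s,z)$ is defined by
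\[
i\partial_t\M_j=\op_1\Big(w\mapsto\tfrac12{\rm Hess}_zh_j(t,\Phi_j^{t,s}(z))\,w\cdot w\Big)\M_j,\qquad\M_j(s,s,z)={\rm Id}.
\]
It is unitary, it acts on $\Sch$ with smooth dependence on the parameters, and it satisfies
\begin{equation}\label{covariance}
\M_jL_X=L_{F_jX}\M_j.
\end{equation}

\begin{proposition}\label{prop:wp}
Let $\Theta(t,z)$ be a smooth self-adjoint matrix with compact support in $z$. Let $\V(t,s)$ be the propagator of $\widehat h_j+\eps\widehat\Theta$, and let $i\partial_tR=\Theta(t,\Phi_j^{t,s}(z))R$ with $R(s,s,z)={\rm Id}$. Then for all $n\ge1$ and $\phi\in\Sch$,
\[
\V(t,s)\WP_z\phi=\e^{iS_j(t,s,z)/\eps}\,\WP_{\Phi_j^{t,s}(z)}\sum_{l<n}\eps^{l/2}\phi_l(t,s,z)+O(\eps^{n/2}),
\]
uniformly for bounded $(t,s,z,\phi)$. The profiles $\phi_l\in\Sch$ are smooth in $(t,s,z)$, they depend linearly and continuously on $\phi$, and $\phi_0=R\,\M_j\phi$.
\end{proposition}

For $\Theta=0$ this is the propagation theorem for coherent states \cite[Chapter~4]{CR}, and the proof is the same in general. By \eqref{intertwine} and Taylor's formula, the profile evolves under the quadratic Hamiltonian above, plus the matrix $\Theta(t,\Phi_j^{t,s}(z))$, plus terms $\eps^{l/2}\op_1(p_l)$ with $l\ge1$ and polynomials $p_l$. One solves order by order with Duhamel's formula and bounds the remainder by unitarity.

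\section{Precise statement of the results}

A point of $\Upsilon$ is \emph{non-degenerate} if $d_{t,z}G\ne0$ there. A trajectory $z(t)$ of $h_1$ or $h_2$ \emph{meets $\Upsilon$ with order $m$} at time $t^\flat$ if $G(t,z(t))$ has a zero of exact order $m$ at $t^\flat$. Order one means transversality. We set $\bar h=(h_1+h_2)/2$ and
\[
z_1(s)=\Phi_1^{s,t_0}(z_0),\qquad g(s)=G(s,z_1(s)),\qquad X(s)=J\nabla_zG(s,z_1(s)).
\]
Since $\{G,G\}=0$, we have
\begin{equation}\label{gprime}
g'(s)=(\partial_tG+\{h_j,G\})(s,z_1(s))\qquad\text{for both } j=1 \text{ and } j=2.
\end{equation}
In particular, $X(t^\flat)\neq0$ if $z_1$ is tangent to $\Upsilon$ at a non-degenerate point.

\subsection{Parallel transport and the adiabatic approximation}
For $j\in\{1,2\}$ let $j'=3-j$. As in \cite{FLR1,FLR2}, we use the self-adjoint matrices
\[
\Theta_j=i\big[\partial_t\Pi_j+\{h_j,\Pi_j\},\Pi_j\big]+\Pi_j\Big(\Hs-\tfrac i2(h_j-h_{j'})\{\Pi_j,\Pi_j\}\Big)\Pi_j
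\]
and the unitary matrices $R_j(t,s,z)$ given by $i\partial_tR_j=\Theta_j(t,\Phi_j^{t,s}(z))R_j$ and $R_j(s,s,z)={\rm Id}$. Since $-i[\Theta_j,\Pi_j]=\partial_t\Pi_j+\{h_j,\Pi_j\}$, they transport the range of $\Pi_j$ along the flow of $h_j$. Define $\vec V_1$ by $\vec V_1(t,\Phi_1^{t,t_0}(z))=R_1(t,t_0,z)\vec V_0(z)$. The adiabatic approximation is
\[
\psi_1^\eps(t)=\widehat{\vec V_1}(t)\,\U^\eps_{h_1}(t,t_0)\,\WP_{z_0}\varphi_0,
\]
where $\U^\eps_{h_j}$ is the propagator of $\widehat h_j$.

\begin{theorem}[Adiabatic approximation]\label{thm:adiabatic}
Let $k\in\N$.
\begin{enumerate}
\item If $z_1$ meets $\Upsilon$ only at non-degenerate points during $I$, then
\[
\sup_{t\in I}\|\psi^\eps(t)-\psi_1^\eps(t)\|_{\Sigma^k_\eps}\le C\eps^{1/4}.
\]
\item If the zeros of $g$ in $I$ have order at most $m$, where $m\ge1$, then the same quantity is at most $C\eps^{1/(m+1)}$, whether or not the crossing points are degenerate.
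\end{enumerate}
Neither exponent can be improved.
\end{theorem}

In the first statement the trajectory may touch $\Upsilon$ infinitely often, or glide inside it.

\subsection{Main result: propagation through a contact of finite order}
Consider the trajectory that hops from the first mode to the second at time $s$. Its position at time $t$ and its action are
\[
\zeta(t,s)=\Phi_2^{t,s}(z_1(s)),\qquad S(t,s)=S_1(s,t_0,z_0)+S_2(t,s,z_1(s)).
\]
The incoming profile and the coupling vector are
\[
\varphi_1(s)=\M_1(s,t_0,z_0)\varphi_0,\qquad
\vec\gamma(s)=\Big(\Pi_2\big(\partial_t\Pi_2+\{\bar h,\Pi_2\}-i\Hs\big)\vec V_1\Big)(s,z_1(s)).
\]
With $\vec W(t,s)=R_2(t,s,z_1(s))\,\vec\gamma(s)$, we define the transferred wave by
\begin{equation}\label{def:psi2}
\psi_2^\eps(t)=\int_{t_0}^t\e^{iS(t,s)/\eps}\;\vec W(t,s)\;\WP_{\zeta(t,s)}\M_2(t,s,z_1(s))\varphi_1(s)\,ds.
\end{equation}

Lemma~\ref{lem:coord} attaches a number $\delta^\flat>0$ to each non-degenerate crossing point that $z_1$ meets with finite order. This number depends only on $h_1$ and $h_2$ near the point.

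\begin{assumption}\label{ass}
We have $(t_0,z_0)\notin\Upsilon$, and for each zero $t^\flat\in I$ of $g$:
\begin{enumerate}
\item[a)] the zero has finite order and the point $(t^\flat,z_1(t^\flat))$ is non-degenerate;
\item[b)] for $t\in I$ with $t\ge t^\flat+\delta^\flat$, the emitted trajectory $t\mapsto\zeta(t,t^\flat)$ meets $\Upsilon$ transversally or not at all.
\end{enumerate}
The zeros are then finite in number, and $m\ge1$ denotes their largest order.
\end{assumption}

Condition b) is empty shortly after the crossing, and it does not restrict the order of contact of the emitted trajectory at $t^\flat$. Under the hypotheses of \cite{FLR1}, Assumption~\ref{ass} holds with $m=1$ for every $T$.

\begin{theorem}[Propagation without transversality]\label{thm:main}
Let Assumption~\ref{ass} hold, and let $r_m$ be given by \eqref{def:rm}. For every $k\in\N$ there is $C>0$ such that
\begin{equation}\label{main}
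\sup_{t\in I}\big\|\psi^\eps(t)-\psi_1^\eps(t)-\psi_2^\eps(t)\big\|_{\Sigma^k_\eps}\le C\,r_m(\eps).
\end{equation}
If $m=1$, the error at time $t$ is at most $C\eps\big(1+|\log(\sqrt\eps+{\rm d}(t))|\big)$, where ${\rm d}(t)$ is the distance from $t$ to the zeros of $g$.

For every $m\ge1$ there is an example, with $\Hs=0$, in which the left side of \eqref{main} is at least $c\,r_m(\eps)$ for some $c>0$ and all small $\eps$.
\end{theorem}

\subsection{The transferred wave}
In this subsection Assumption~\ref{ass} holds, and $g$ has a single zero $t^\flat$ in $I$. We write $z^\flat,X^\flat,\varphi^\flat,\vec\gamma^\flat$ for the values of $z_1,X,\varphi_1,\vec\gamma$ at $t^\flat$, and we set
\[
\kappa=g^{(m)}(t^\flat)/m!,\qquad z_2(t)=\zeta(t,t^\flat).
\]
The component of the exact solution on the mode $j$ is $w_j^\eps=\widehat{\chi\Pi_j}\,\psi^\eps$, where $\chi\in\mathcal C_0^\infty(\R^{2d},\R)$ equals $1$ on a large ball. By Lemma~\ref{lem:loc}, the choice of $\chi$ only affects terms $O(\eps^\infty)$.

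\begin{theorem}[Transitions at a tangency]\label{thm:tangent}
Let $m\ge2$, $\eta=\eps^{1/2m}$ and $\rho^\flat=\rho_{X^\flat,\varphi^\flat}$. Then, uniformly for $t\in I$,
\begin{equation}\label{proba}
\|w_2^\eps(t)\|^2=\eps^{\frac{m+1}{2m}}\Big(2\pi|\vec\gamma^\flat|^2\int_{-\infty}^{(t-t^\flat)/\eta}\rho^\flat(\kappa\sigma^m)\,d\sigma+O(\eta)\Big).
\end{equation}
Moreover, let $t>t^\flat$ be fixed, $b\in\mathcal C_0^\infty(\R^{2d})$ and $b_\eta(z)=b\big((z-z_2(t))/\eta\big)$. Then
\begin{equation}\label{filament}
\lim_{\eps\to0}\eps^{-\frac{m+1}{2m}}\big\langle\widehat{b_\eta}\,w_2^\eps(t),w_2^\eps(t)\big\rangle
=2\pi|\vec\gamma^\flat|^2\int_\R b\big(\sigma F_2(t,t^\flat,z^\flat)X^\flat\big)\,\rho^\flat(\kappa\sigma^m)\,d\sigma.
\end{equation}
\end{theorem}

Since $\eta\gg\sqrt\eps$, a wave packet centered at $z_2(t)$ would give a Dirac mass in \eqref{filament}. So the form of the approximation in \cite{FLR1,FLR2} does not survive at a tangency, unless the limit vanishes.

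\begin{example}
If $\varphi_0$ is a centered Gaussian of norm one, then $\rho^\flat$ is the centered normal density with variance $\nu^2=\|L_{X^\flat}\varphi^\flat\|^2$. For fixed $t>t^\flat$, the bracket in \eqref{proba} tends to
\[
\frac{\sqrt{2\pi}\,|\vec\gamma^\flat|^2}{\nu}\Big(\frac{2\nu^2}{\kappa^2}\Big)^{\frac1{2m}}\int_\R\e^{-\sigma^{2m}}d\sigma,
\]
which is positive whenever $\vec\gamma^\flat\neq0$. For a Schr\"odinger operator, $h_j=\frac12|\xi|^2+E_j(x)$ and $G=E_1-E_2$. A tangency at $z^\flat=(q^\flat,p^\flat)$ means $p^\flat\cdot\nabla G(q^\flat)=0$. Then $L_{X^\flat}=-\nabla G(q^\flat)\cdot y$, and $m=2$ as soon as the number
\[
\kappa=\tfrac12\big({\rm Hess}\,G(q^\flat)\,p^\flat\cdot p^\flat-\nabla E_1(q^\flat)\cdot\nabla G(q^\flat)\big)
\]
is not zero.
\end{example}

At a transversal crossing, the integral \eqref{def:psi2} collapses to one wave packet.

\begin{corollary}[Transversal crossings]\label{cor:transversal}
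Let $m=1$ and $\mathcal T^\flat=\sqrt{2\pi/(i\kappa)}\;\e^{iL_{X^\flat}^2/(2\kappa)}$. For every $k\in\N$ there is $C>0$ such that, for all $t\in I\setminus\{t^\flat\}$,
\[
\Big\|\psi^\eps(t)-\psi_1^\eps(t)-\sqrt\eps\,{\bf 1}_{t>t^\flat}\,\e^{iS(t,t^\flat)/\eps}\,\vec W(t,t^\flat)\,\WP_{z_2(t)}\M_2(t,t^\flat,z^\flat)\mathcal T^\flat\varphi^\flat\Big\|_{\Sigma^k_\eps}\le\frac{C\eps}{|t-t^\flat|}.
\]
\end{corollary}

The operator $\mathcal T^\flat=\int_\R\e^{-i\kappa\sigma^2/2}\e^{i\sigma L_{X^\flat}}d\sigma$ is the transfer operator of \cite{FLR1}, with the parameters computed in Appendix~D of that paper. Our signs and numerical factors are derived below, and some of them differ from those displayed in its main theorem.

\subsection{Expansion to any order}
Allowing more hops gives any accuracy. The next statement is a semi-classical counterpart of the smoothing property found in \cite{KR}. For ${\bf j}=(j_0,\dots,j_l)\in\{1,2\}^{l+1}$ and ${\bf s}=(s_1,\dots,s_l)$, let $\zeta_{\bf j}(t,{\bf s})=\Phi_{j_l}^{t,s_l}\circ\dots\circ\Phi_{j_0}^{s_1,t_0}(z_0)$, and let $S_{\bf j}(t,{\bf s})$ be the action of this broken trajectory.

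\begin{theorem}\label{thm:all}
Suppose that, at each point of $\Upsilon$ with $t\in I$, at least one of the two trajectories through the point meets $\Upsilon$ with finite order. For every $M$ there are $n\in\N$ and profiles $\phi_{\bf j}^\eps(t,{\bf s})$, polynomial in $\sqrt\eps$ with smooth $\Sch$-valued coefficients, such that
\[
\psi^\eps(t)=\sum_{l\le n}\ \sum_{{\bf j}\in\{1,2\}^{l+1}}\ \int_{t_0<s_1<\dots<s_l<t}\e^{iS_{\bf j}(t,{\bf s})/\eps}\,\WP_{\zeta_{\bf j}(t,{\bf s})}\phi_{\bf j}^\eps(t,{\bf s})\,d{\bf s}+O(\eps^M)
\]
in every $\Sigma^k_\eps$, uniformly for $t\in I$.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{sec:red} reduces the problem to the terms with one and two hops. Section~\ref{sec:int} contains general estimates for integrals of wave packets. They are applied in Section~\ref{sec:cross}, where the estimates of Theorems~\ref{thm:adiabatic}, \ref{thm:main}, \ref{thm:tangent} and Corollary~\ref{cor:transversal} are proved. The three appendices contain a localisation lemma, the examples that show optimality, and the proof of Theorem~\ref{thm:all}.

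\section{Reduction to a Volterra equation}\label{sec:red}

From now on we often omit the superscript $\eps$. The following standard fact is proved in Appendix~\ref{app:loc}.

\begin{lemma}\label{lem:loc}
There is a ball $\mathcal B\subset\R^{2d}$ with the following property. If a symbol $r$ is bounded with all its derivatives and vanishes on $\mathcal B$, then $\widehat r\,\psi(t)=O(\eps^\infty)$ in every $\Sigma^k_\eps$, uniformly for $t\in I$.
\end{lemma}

Our approximations are built from wave packets with bounded centers, so they have the same property once $\mathcal B$ is enlarged. Let $\chi=1$ near $\overline{\mathcal B}$. Since $\widehat\chi$ is uniformly bounded from $L^2$ to $\Sigma^k_\eps$, each error term $f$ satisfies $\|f\|_{\Sigma^k_\eps}\le C\|f\|+O(\eps^\infty)$. \emph{It therefore suffices to work in $L^2$.} We also take $\mathcal B$ so large that it contains $\zeta(t,s)$ for all $t,s\in I$.

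Put $P_j=\widehat{\chi\Pi_j}$, so that $w_j=P_j\psi$ and $\psi=w_1+w_2+O(\eps^\infty)$. Then
\[
i\eps\partial_tw_j=\widehat h_jw_j+\big(i\eps\partial_tP_j+P_j(\widehat H+\eps\widehat{\Hs})-\widehat h_jP_j\big)\psi.
\]
The symbol of the operator in parentheses has an expansion in $\Sch(\R^{2d})$ that starts at order $\eps$. On $\mathcal B$ its leading coefficient is
\[
C_j=i\partial_t\Pi_j+\tfrac1{2i}\big(\{\Pi_j,H\}-\{h_j,\Pi_j\}\big)+\Pi_j\Hs.
\]
We have $\{\Pi_j,H\}=(h_j-h_{j'})\{\Pi_j,\Pi_j\}-\{h_j,\Pi_j\}\Pi_j-\{h_{j'},\Pi_j\}\Pi_{j'}$. First derivatives of $\Pi_j$ are off-diagonal, so $\{\Pi_j,\Pi_j\}$ commutes with $\Pi_j$. It follows, as in \cite[Appendix~B]{FLR1}, that $C_j=\Theta_j\Pi_j+iB_j\Pi_{j'}$ with
\[
B_j=\Big(\partial_t\Pi_j+\{\bar h,\Pi_j\}-i\Pi_j\Hs-\tfrac12(h_j-h_{j'})\{\Pi_j,\Pi_j\}\Big)\Pi_{j'}.
\]
Set $\mathbf B_j=\widehat{\chi B_j}$. By Lemma~\ref{lem:loc},
\begin{equation}\label{projected}
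i\eps\partial_tw_j=\big(\widehat h_j+\eps\widehat{\chi\Theta_j}\big)w_j+i\eps\mathbf B_jw_{j'}+\eps^2\,\widehat{d_j^\eps}\,(w_1+w_2)+O(\eps^\infty),
\end{equation}
where $d_j^\eps$ has an expansion in non-negative powers of $\eps$ in $\Sch(\R^{2d})$.

Let $\V_j$ be the propagator of $\widehat h_j+\eps\widehat{\chi\Theta_j}$. On pairs $f=(f_1,f_2)$ of continuous $L^2$-valued functions on $I$, define
\[
(\K f)_j(t)=\int_{t_0}^t\V_j(t,s)\mathbf B_j(s)f_{j'}(s)\,ds.
\]
Let $w^{(0)}(t)=(\V_1(t,t_0)\psi_0,0)$ and $w^{(n)}=\K^nw^{(0)}$. Each $w^{(n)}$ has only one non-zero component, with which we identify it. Since $w_1(t_0)=\psi_0+O(\eps)$ and $w_2(t_0)=O(\eps)$, the pair $w=(w_1,w_2)$ satisfies $w=w^{(0)}+\K w+O(\eps)$. Hence $\mathcal R_n=w-\sum_{l<n}w^{(l)}$ solves
\begin{equation}\label{volterra}
\mathcal R_n=w^{(n)}+\K\mathcal R_n+O(\eps),
\end{equation}
and Gronwall's lemma gives
\begin{equation}\label{gronwall}
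\|\mathcal R_n(t)\|\le\|w^{(n)}(t)\|+C\int_{t_0}^t\|w^{(n)}(s)\|\,ds+C\eps.
\end{equation}
Finally, $\vec V_1$ has compact support in $z$ and satisfies $i(\partial_t\vec V_1+\{h_1,\vec V_1\})=\Theta_1\vec V_1$. The symbolic calculus then yields $i\eps\partial_t\psi_1=(\widehat h_1+\eps\widehat{\chi\Theta_1})\psi_1+O(\eps^2)$, so that
\begin{equation}\label{zerohop}
w^{(0)}=\psi_1+O(\eps).
\end{equation}

\section{Integrals of wave packets}\label{sec:int}

Let $K$ be an interval of bounded length. An \emph{amplitude} is a function $\phi(s)$ that stays in a bounded subset of $\mathcal C^\infty(K,\Sch)$ as $\eps$ and any other parameters vary. We use the same word for functions of several variables. In this section $S(s)\in\R$ and $\zeta(s)=(q(s),p(s))$ are arbitrary smooth functions, and
\[
E(s)=\e^{iS(s)/\eps}\,\WP_{\zeta(s)}.
\]
We call $\dot S-p\cdot\dot q$ the \emph{defect} of this family. We assume
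\begin{equation}\label{setting}
\dot S-p\cdot\dot q=u\,a(s),\qquad\dot\zeta=u\,Y(s),\qquad0<u\le1,
\end{equation}
with $a$ and $Y$ bounded in $\mathcal C^\infty(K)$, and we put $\hbar=\eps/u\ge\eps$. All constants below are independent of $\eps$ and $u$, and remain valid on subintervals of $K$. Differentiating the definition of $\WP$ gives
\begin{equation}\label{dE}
\partial_sE=\frac i\hbar\,E\,(a+\sqrt\eps\,L_Y).
\end{equation}

\subsection{Integration by parts}
Suppose $a\ne0$ on an interval $K'$, and set $\tilde\phi=a^{-1}\phi-\sqrt\eps\,a^{-2}L_Y\phi$. Then $(a+\sqrt\eps L_Y)\tilde\phi=\phi-\eps a^{-2}L_Y^2\phi$, and \eqref{dE} gives
\begin{equation}\label{ibp}
\int_{K'}E\phi\,ds=-i\hbar\,\big[E\tilde\phi\big]_{\partial K'}+i\hbar\int_{K'}E\,\partial_s\tilde\phi\,ds+\eps\int_{K'}a^{-2}E\,L_Y^2\phi\,ds.
\end{equation}
In particular, the integral is $O(\hbar)$ if $|a|\ge c>0$ on the support of the amplitude. If $a$ is monotone and $|a|\ge\mu\ge\sqrt\eps$ on $K'$, then $\|\tilde\phi\|\le C/|a|$ and $\|\partial_s\tilde\phi\|\le C(1/|a|+|a'|/a^2)$. Therefore
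\begin{equation}\label{ibp2}
\Big\|\int_{K'}E\phi\,ds\Big\|\le C\frac\hbar\mu+C\eps\int_{K'}\frac{ds}{a^2}.
\end{equation}

A second identity remains valid at the zeros of $a$. Let $u=1$, and let $\phi$ have compact support in the interior of $K$. From $\int\partial_s(E\phi)\,ds=0$ we get $\int E(i-a/\sqrt\eps)\phi\,ds=\int E(i+L_Y+\sqrt\eps D_s)\phi\,ds$. Hence, for every $M$,
\begin{equation}\label{reg}
\int E\phi\,ds=\int E\,\mathcal D^M\phi\,ds,\qquad\mathcal D=(i+L_Y+\sqrt\eps D_s)\circ(i-a/\sqrt\eps)^{-1}.
\end{equation}
All the derivatives $(\sqrt\eps\partial_s)^l(i-a/\sqrt\eps)^{-1}$ are $O(\langle a/\sqrt\eps\rangle^{-1})$. So $\mathcal D^M\phi=O(\langle a/\sqrt\eps\rangle^{-M})$ in $\Sch$.

\subsection{A van der Corput lemma}
We use the classical sublevel set estimate, see \cite{CCW}: if $|a^{(n)}|\ge c>0$ on $K$, then $\{|a|\le\mu\}$ has measure at most $C_{n,c}\,\mu^{1/n}$.

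\begin{lemma}\label{lem:vdc}
Assume \eqref{setting}, and $|a^{(n)}|\ge c>0$ on $K$ for some $n\ge1$. Then, for every amplitude $\phi$,
\[
\Big\|\int_KE\phi\,ds\Big\|\le C\min(1,\hbar)^{\frac1{n+1}}.
\]
\end{lemma}

The usual proof fails for $n\ge2$, because $\sqrt\eps L_Y$ in \eqref{dE} can dominate $a$ on a set that is too large to be discarded.

\begin{proof}
We may assume $\hbar\le1$. By Rolle's theorem, $K$ splits into at most $n$ intervals on which $a$ is monotone, so we may assume that $a$ is monotone. Let $\mu_0=\hbar^{n/(n+1)}$. The set $\{|a|\le\mu_0\}$ contributes $O(\hbar^{1/(n+1)})$.

If $n=1$, then $\mu_0\ge\sqrt\eps$, and \eqref{ibp2} bounds the rest by $C(\hbar+\eps)/\mu_0\le C\hbar^{1/2}$.

Let $n\ge2$. By \eqref{ibp2}, the set $\{|a|\ge\max(\mu_0,\eps^{1/4})\}$ contributes at most $C(\hbar/\mu_0+\sqrt\eps)\le C\hbar^{1/(n+1)}$. The remaining set is a union of intervals $K'$ on which $\mu\le|a|\le2\mu$, where $\mu=2^j\mu_0\le\eps^{1/4}$ and $j\ge0$. There are at most two for each $j$, and $|K'|\le C\mu^{1/n}$. We claim that
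\begin{equation}\label{claim}
\Big|\int_{K'}\langle E(s)\phi(s),E(s')\phi(s')\rangle\,ds\Big|\le C\frac\hbar\mu\qquad\text{for all } s'\in K'.
\end{equation}
Integrating in $s'$ then gives $\|\int_{K'}E\phi\,ds\|\le C(\hbar\mu^{1/n-1})^{1/2}$. Since $n\ge2$, the sum over $j$ is at most $C(\hbar\mu_0^{1/n-1})^{1/2}=C\hbar^{1/(n+1)}$, as required.

To prove \eqref{claim}, write the integrand as $\e^{iA(s)/\hbar}b(s)$ with $A'=a$. As $a$ is monotone, one integration by parts bounds the integral by $C\hbar\mu^{-1}(\sup|b|+\int_{K'}|b'|)$. The function $b$ is bounded. By \eqref{dE} and \eqref{overlap},
\[
|b'(s)|\le C+C\sum_{l=1}^{2d}\frac{|\dot\zeta_l(s)|}{\sqrt\eps}\Big\langle\frac{\zeta_l(s)-\zeta_l(s')}{\sqrt\eps}\Big\rangle^{-2}.
\]
Let $Q_l$ be the Taylor polynomial of degree $2n$ of $\zeta_l-\zeta_l(s')$ at $s'$. Since $|K'|^{2n}\le C\mu^2\le C\sqrt\eps$, both $\zeta_l-\zeta_l(s')-Q_l$ and its derivative are $O(\sqrt\eps)$ on $K'$. Thus
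\[
|b'|\le C+C\sum_l\frac{|Q_l'|}{\sqrt\eps}\Big\langle\frac{Q_l}{\sqrt\eps}\Big\rangle^{-2}.
\]
Each $Q_l$ has at most $2n$ intervals of monotonicity. On each of them, the integral of the corresponding term is at most $\int_\R\langle\lambda\rangle^{-2}d\lambda=\pi$. Hence $\int_{K'}|b'|\le C$, which proves \eqref{claim}.
\end{proof}

\subsection{Almost orthogonality}
Let $u=1$. By \eqref{group} and the error bounds of the trapezoidal and midpoint rules,
\begin{equation}\label{EE}
E(s)^{-1}E(s')=\e^{i\vartheta(s,s')/\eps}\,\e^{iL_{\zeta(s')-\zeta(s)}/\sqrt\eps},\qquad
\vartheta=(s'-s)\,a\Big(\frac{s+s'}2\Big)+O(|s'-s|^3),
\end{equation}
where $\vartheta$ is real and smooth. The second part of the next lemma is a form of Fermi's golden rule.

\begin{lemma}\label{lem:golden}
Let $u=1$, and suppose $\vec e\cdot\dot\zeta\ge c>0$ on $K$ for some unit vector $\vec e$.
\begin{enumerate}
\item If $\phi(s)$ is continuous and bounded in $\Sch$, then $\|\int_KE\phi\,ds\|\le C\eps^{1/4}$.
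\item If $\phi$ is an amplitude and $\omega\in\mathcal C^1(K)$ satisfies $\sup|\omega|+\int_K|\omega'|\le C$, then
\[
\Big\langle\int_K\omega E\phi\,ds,\int_KE\phi\,ds\Big\rangle=2\pi\sqrt\eps\int_K\omega(s)\,\rho_{\dot\zeta(s),\phi(s)}\Big(-\frac{a(s)}{\sqrt\eps}\Big)ds+O(\eps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{overlap} on expanding the square, since $|\zeta(s)-\zeta(s')|\ge c|s-s'|$.

For (2), write the two integration variables as $s_\pm=s\pm\sqrt\eps\sigma/2$. The measure becomes $\sqrt\eps\,ds\,d\sigma$, and $|\sigma|\le2\,{\rm dist}(s,\partial K)/\sqrt\eps$. The vectors $(\zeta(s_+)-\zeta(s_-))/\sqrt\eps$ and $\sigma\dot\zeta(s)$ differ by $O(\sqrt\eps\sigma^2)$, and all points of the segment between them have norm at least $c|\sigma|$. So \eqref{EE} and the Schwartz bounds on $\langle\e^{iL_X}\phi,\phi'\rangle$ give
\[
\langle E(s_+)\phi(s_+),E(s_-)\phi(s_-)\rangle=\e^{i\sigma a(s)/\sqrt\eps}\,\big\langle\e^{i\sigma L_{\dot\zeta(s)}}\phi(s),\phi(s)\big\rangle+O\big(\sqrt\eps\langle\sigma\rangle^{-3}\big).
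\]
The remainder contributes $O(\eps)$, and the main term is $O(\langle\sigma\rangle^{-3})$. Replacing $\omega(s_+)$ by $\omega(s)$ costs $O(\eps)$, because $\int|\omega(s_+)-\omega(s)|\,ds\le C\sqrt\eps|\sigma|$. Extending the $\sigma$-integral to $\R$ costs $C\sqrt\eps\int_K\langle{\rm dist}(s,\partial K)/\sqrt\eps\rangle^{-2}ds=O(\eps)$. We conclude by \eqref{def:rho}.
\end{proof}

\section{Analysis in the crossing region}\label{sec:cross}

\subsection{The term with one hop}
Let $E(t,s)=\e^{iS(t,s)/\eps}\WP_{\zeta(t,s)}$. By \eqref{dS} and the identity $\partial_s\Phi_2^{t,s}(z)=-F_2(t,s,z)J\nabla_zh_2(s,z)$,
\begin{equation}\label{onehop}
s\mapsto E(t,s)\ \text{ has defect }\ -g(s),\qquad\partial_s\zeta(t,s)=F_2(t,s,z_1(s))X(s).
\end{equation}

\begin{lemma}\label{lem:one}
Let $\phi$ be an amplitude. Uniformly for $t\in I$, the integral $\int_{t_0}^tE(t,s)\phi(t,s)\,ds$ is $O(\eps^{1/4})$ under hypothesis (1) of Theorem~\ref{thm:adiabatic}, and $O(\eps^{1/(m+1)})$ under hypothesis (2).
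\end{lemma}

\begin{proof}
In case (2), split $I$ into finitely many closed intervals on each of which one of $g,g',\dots,g^{(m)}$ does not vanish. Then apply \eqref{ibp} or Lemma~\ref{lem:vdc} with $u=1$.

In case (1), by \eqref{gprime}, the functions $g$, $g'$ and $X$ have no common zero. Intervals where $g\neq0$ or $g'\ne0$ contribute $O(\sqrt\eps)$, as before. On a sufficiently short interval where $X\neq0$, Lemma~\ref{lem:golden}(1) applies uniformly in $t$, by \eqref{onehop}.
\end{proof}

By Proposition~\ref{prop:wp} and \eqref{intertwine},
\[
w^{(1)}(t)=\int_{t_0}^tE(t,s)(\phi_0+\sqrt\eps\,\phi_1)\,ds+O(\eps),\qquad\phi_0=(R_2B_2\vec V_1)\,\M_2\varphi_1(s),
\]
where $\phi_1$ is an amplitude and $B_2\vec V_1$ is evaluated at $(s,z_1(s))$. Lemma~\ref{lem:one}, \eqref{gronwall} with $n=1$, and \eqref{zerohop} now prove the two estimates of Theorem~\ref{thm:adiabatic}.

Next, $B_2\vec V_1=\vec\gamma+\frac12g\,\{\Pi_2,\Pi_2\}\vec V_1$. The term $\vec\gamma$ produces $\psi_2$. In the other term we insert $gE=i\eps\partial_sE+\sqrt\eps EL_{\partial_s\zeta}$, which follows from \eqref{dE}, and integrate by parts. This gives $w^{(1)}-\psi_2=\sqrt\eps\int_{t_0}^tE\phi\,ds+O(\eps)$ with a new amplitude $\phi$. Under Assumption~\ref{ass}, Lemma~\ref{lem:one} therefore yields
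\begin{equation}\label{w1psi2}
w^{(1)}-\psi_2=O(\eps)\quad\text{if } m=1,\qquad w^{(1)}-\psi_2=O(\eps^{3/4})\quad\text{if } m\ge2.
\end{equation}

\subsection{The geometry of two hops}
Fix a crossing time and translate it to $t^\flat=0$. Let $z^\flat=z_1(0)$. Consider the trajectory that hops to the second mode at time $s$, returns to the first at time $s'$, and is then followed back to time $0$. Its end point and action are
\[
Z(s',s)=\Phi_1^{0,s'}(\zeta(s',s)),\qquad\widetilde S(s',s)=S(s',s)+S_1(0,s',\zeta(s',s)).
\]
We have $Z(s,s)=z^\flat$ and $\partial_{s'}Z(0,0)=-X(0)$. With $Z=(q,p)$, formula \eqref{dS} gives
\begin{equation}\label{twoform}
d\widetilde S-p\cdot dq=G(s',\zeta(s',s))\,ds'-g(s)\,ds.
\end{equation}

\begin{lemma}\label{lem:coord}
Suppose that $(0,z^\flat)$ is non-degenerate and that $g$ has a zero of order $m$ at $0$. There are $\delta^\flat>0$ and a smooth change of coordinates $(s,s')\mapsto(s,u)$, from a neighborhood of $[-\delta^\flat,\delta^\flat]^2$ onto a rectangle contained in $\{|u|\le1\}$, with the following properties.
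\begin{enumerate}
\item If $m=1$, then $u=s'-s$. If $m\ge2$, then $u=\ell(Z-z^\flat)$ for a linear form $\ell$ on $\R^{2d}$.
\item The function $u$ has the sign of $s'-s$, and $s'$ increases with $s$ at fixed $u$.
\item At fixed $u$, one has $\partial_sZ=uY(s,u)$ and $\partial_s\widetilde S-p\cdot\partial_sq=u\,a(s,u)$ with smooth $Y$ and $a$. Moreover, $|\partial_s^{m-1}a|$ and $|g^{(m)}|$ are bounded below by a positive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m\ge2$, then $X(0)\ne0$, and we choose $\ell$ with $\ell(X(0))=-1$. In both cases $u$ vanishes on the diagonal and $\partial_{s'}u(0,0)=1$. So $(s,u)$ are local coordinates, and $s'=s+u\,c(s,u)$ with $c$ smooth and $c(0,0)=1$. This gives (2) near the origin.

Since $Z=z^\flat$ for $u=0$, the derivative $\partial_sZ$ is divisible by $u$. By \eqref{twoform}, the defect at fixed $u$ is
\[
G\big(s+uc,\zeta(s+uc,s)\big)\,(1+u\,\partial_sc)-g(s).
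\]
It vanishes for $u=0$, so it equals $u\,a(s,u)$ with $a$ smooth. By \eqref{gprime} with $j=2$, the derivative of $s'\mapsto G(s',\zeta(s',s))$ at $s'=s$ is $g'(s)$. Hence
\[
a(s,0)=c(s,0)g'(s)+g(s)\,\partial_sc(s,0)=\partial_s\big(c(s,0)g(s)\big).
\]
Thus $\partial_s^{m-1}a(0,0)=g^{(m)}(0)\ne0$, and (3) holds on a small rectangle.
\end{proof}

\subsection{The term with two hops}

\begin{proposition}\label{prop:two}
Under Assumption~\ref{ass}, $\sup_{t\in I}\|w^{(2)}(t)\|\le Cr_m(\eps)$. If $m=1$, then $\|w^{(2)}(t)\|\le C\eps\big(1+|\log(\sqrt\eps+{\rm d}(t))|\big)$.
\end{proposition}

\begin{proof}
By definition,
\[
w^{(2)}(t)=\int_{t_0}^t\V_1(t,s')\mathbf B_1(s')\int_{t_0}^{s'}\V_2(s',s)\mathbf B_2(s)\V_1(s,t_0)\psi_0\,ds\,ds'.
\]
Insert a smooth partition of unity in $s$. Away from the zeros of $g$, the inner integral is $O(\eps)$, by \eqref{onehop} and \eqref{ibp}. It remains to treat each crossing time separately. Since $r_l\le Cr_m$ for $l\le m$, we may denote its order by $m$, and we translate it to $0$. Its cut-off $\theta(s)$ is supported in $(-\delta,\delta)$, where $\delta<\delta^\flat$ is small, independent of $\eps$, and $t_0<-\delta$.

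Apply the unitary operator $\V_1(0,t)$. By Proposition~\ref{prop:wp} and \eqref{intertwine}, up to $O(\eps)$, the quantity to be estimated is
\begin{equation}\label{double}
\iint_{-\delta\le s\le s'\le t}\widetilde E(s',s)\,\phi(s',s)\,ds\,ds',\qquad\widetilde E=\e^{i\widetilde S/\eps}\,\WP_Z,
\end{equation}
where the amplitude $\phi$ contains the factor $\theta(s)$.

\medskip\noindent
\emph{Step 1: late returns, $s'\ge\delta^\flat$.} By \eqref{twoform}, the defect in $s$ is $-g(s)$, which does not depend on $s'$. We use \eqref{reg} to replace $\phi$ by $\mathcal D^2\phi$. Then $\langle g(s)/\sqrt\eps\rangle^2\mathcal D^2\phi$ is an amplitude in the variable $s'$, uniformly in $s$.

The defect in $s'$ is $G(s',\zeta(s',s))$. By Assumption~\ref{ass}~b), if $\delta$ is small, $[\delta^\flat,t_0+T]$ splits into finitely many intervals on each of which this defect or its $s'$-derivative stays away from zero for all $|s|\le\delta$. We integrate first in $s'$, using \eqref{ibp} or Lemma~\ref{lem:vdc} with $u=n=1$. This part of \eqref{double} is then bounded by
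\[
C\sqrt\eps\int_{-\delta}^\delta\big\langle g(s)/\sqrt\eps\big\rangle^{-2}ds\le C\eps^{\frac12+\frac1{2m}}.
\]
This is $O(\eps)$ for $m=1$ and $O(r_m)$ for $m\ge2$.

\medskip
The remaining part of \eqref{double} is the same integral with $t$ replaced by $\min(t,\delta^\flat)$, so we assume $t\le\delta^\flat$. In the coordinates of Lemma~\ref{lem:coord}, with the Jacobian absorbed in $\phi$, it reads
\[
\mathcal A(t)=\int_0^1\mathcal I(u)\,du,\qquad\mathcal I(u)=\int_{K(u,t)}\widetilde E\phi\,ds.
\]
By Lemma~\ref{lem:coord}(2), $K(u,t)$ is an interval, possibly empty. By Lemma~\ref{lem:coord}(3), the inner integral satisfies \eqref{setting}.

\medskip\noindent
\emph{Step 2: early returns for $m\ge2$.} The operator $\Lambda=\op_\eps(\ell(\cdot-z^\flat))$ is self-adjoint. Let $\Lambda_u=i+(\Lambda-u)/\sqrt\eps$. Since $\ell(Z-z^\flat)=u$, formula \eqref{intertwine} gives $\Lambda_u\widetilde E=\widetilde E\,(i+\op_1(\ell))$. So $\Lambda_u\mathcal I(u)$ is an integral of the same type, with another amplitude. Lemma~\ref{lem:vdc} with $n=m-1$ yields
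\[
\|\Lambda_u\mathcal I(u)\|\le C\min(1,\eps/u)^{1/m}.
\]
We now argue as in Kato's theory of smooth operators \cite{Ka}. By the spectral theorem,
\[
\int_\R\|(\Lambda_u^*)^{-1}f\|^2du=\pi\sqrt\eps\,\|f\|^2\qquad\text{for all } f\in L^2.
\]
Write $\langle\mathcal I(u),f\rangle=\langle\Lambda_u\mathcal I(u),(\Lambda_u^*)^{-1}f\rangle$ and apply the Cauchy--Schwarz inequality. We obtain
\[
\|\mathcal A(t)\|^2\le C\sqrt\eps\int_0^1\min(1,\eps/u)^{2/m}\,du\le C\,r_m(\eps)^2.
\]

\medskip\noindent
\emph{Step 3: early returns for $m=1$.} Now $|a|\ge c>0$, $K(u,t)=[-\delta,t-u]$, and $\phi$ vanishes near $s=-\delta$. The range $u\le\eps$ contributes $O(\eps)$. For $\eps\le u\le t+\delta$, two applications of \eqref{ibp} give
\[
\mathcal I(u)=\frac\eps u\,\widetilde E(t,t-u)\,\phi^1(t,u)+O\Big(\frac{\eps^2}{u^2}+\eps\Big)
\]
with an amplitude $\phi^1$. Hence
\begin{equation}\label{logint}
\mathcal A(t)=\eps\int_{\eps\le u\le t+\delta}\widetilde E(t,t-u)\,\phi^1(t,u)\,\frac{du}u+O(\eps)=O(\eps|\log\eps|).
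\end{equation}
This is the required bound if $|t|\le\eps^{1/4}$.

Let $|t|\ge\eps^{1/4}$. The ranges $u\le\eps/|t|$ and $u\ge|t|/2$ contribute $O(1+|\log|t||)$ to the integral in \eqref{logint}. Between them, the family $u\mapsto\widetilde E(t,t-u)$ has defect $g(t-u)$, and $|g(t-u)|\ge c|t|$. We apply the identity \eqref{ibp} to this family, with $\hbar=\eps$ and with $\phi^1/u$ in place of $\phi$. Then $\|\tilde\phi\|\le C/(|t|u)$ and $\|\partial_u\tilde\phi\|\le C/(|t|u^2)$. As $u\ge\eps/|t|$, this range contributes $O(1+\eps t^{-2}|\log\eps|)=O(1)$. Altogether $\|\mathcal A(t)\|\le C\eps(1+|\log|t||)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:tangent} and of Corollary~\ref{cor:transversal}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine \eqref{gronwall} for $n=2$ with \eqref{zerohop}, \eqref{w1psi2} and Proposition~\ref{prop:two}. For $m=1$, the integral in \eqref{gronwall} is $O(\eps)$ because the logarithm is integrable. The lower bounds are proved in Appendix~\ref{app:opt}.
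\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Let $t^\flat=0$, and let $\delta>0$ be small. The second component of $\mathcal R_2$ is $w_2-w^{(1)}$, so $w_2=\psi_2+O(r_m)$. By \eqref{ibp}, restricting \eqref{def:psi2} to $K=[-\delta,\delta]\cap[t_0,t]$ costs $O(\eps)$. Thus
\[
w_2(t)=f+O(r_m),\qquad f=\int_KE(t,s)\phi(s)\,ds,\qquad\phi=\vec W\,\M_2\varphi_1.
\]
Since $R_2$ and $\M_2$ are unitary, \eqref{onehop} and \eqref{covariance} give $\rho_{\partial_s\zeta,\phi}=|\vec\gamma(s)|^2\rho_{X(s),\varphi_1(s)}$. By Lemma~\ref{lem:golden}(2),
\begin{equation}\label{goldenrule}
\Big\langle\int_K\omega E\phi\,ds,f\Big\rangle=2\pi\sqrt\eps\int_K\omega(s)\,|\vec\gamma(s)|^2\rho_{X(s),\varphi_1(s)}\Big(\frac{g(s)}{\sqrt\eps}\Big)ds+O(\eps).
\end{equation}
Put $s=\eta\sigma$. Then $g(s)/\sqrt\eps=\kappa\sigma^m(1+O(\eta\sigma))$, and the density is a smooth function of $s$ with values in $\Sch(\R)$. Hence, on $K$,
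\[
|\vec\gamma(s)|^2\rho_{X(s),\varphi_1(s)}\big(g(s)/\sqrt\eps\big)=|\vec\gamma^\flat|^2\rho^\flat(\kappa\sigma^m)+O\big(\eta\langle\sigma\rangle^{-2}\big).
\]
We have $\sqrt\eps\,\eta=\eps^{(m+1)/2m}$, and $\eps\le\sqrt\eps\,\eta^2$ because $m\ge2$. Taking $\omega=1$ therefore gives \eqref{proba} for $f$. In particular $\|f\|\le C\eps^{1/4}\eta^{1/2}$. Since $r_m\le C\eps^{1/4}\eta^{3/2}$, we get $\|w_2\|^2-\|f\|^2=O(\sqrt\eps\,\eta^2)$, which proves \eqref{proba}.

The operators $\widehat{b_\eta}$ are uniformly bounded, since $\eta\ge\sqrt\eps$. So it suffices to prove \eqref{filament} for $f$. By \eqref{intertwine} and Taylor's formula,
\[
\widehat{b_\eta}\,E\phi=E\Big(\omega\phi+\frac{\sqrt\eps}\eta\,\phi^\sharp\Big),\qquad\omega(s)=b_\eta(\zeta(t,s)),
\]
with $\phi^\sharp$ bounded in $\Sch$. By Lemma~\ref{lem:golden}(1), the term $\phi^\sharp$ contributes at most $C\eps^{3/4}\eta^{-1}\|f\|\le C\eps\eta^{-1/2}$ to the scalar product, and this is $o(\sqrt\eps\,\eta)$. The function $\omega$ is supported in $|s|\le C\eta$ and has uniformly bounded variation. Moreover $\omega(\eta\sigma)\to b(\sigma F_2(t,0,z^\flat)X^\flat)$. We conclude by \eqref{goldenrule} and dominated convergence.
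\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transversal}]
Let $t^\flat=0$ and $\phi=\vec W\M_2\varphi_1$. By Theorem~\ref{thm:main}, we only have to approximate $\psi_2(t)$ up to $O(\eps/|t|)$. For $|t|\le C\sqrt\eps$, the bound $O(\sqrt\eps)$ of Lemma~\ref{lem:one} suffices. For larger $|t|$, \eqref{ibp} and \eqref{ibp2} show that the integral of $E\phi$ over $[t_0,t]$ if $t<0$, and over $[t,t_0+T]$ if $t>0$, is $O(\eps/|t|)$. This settles the case $t<0$. For $t>0$ it leaves $\int\theta E\phi\,ds$, where $\theta$ is a fixed cut-off with small support, equal to $1$ near $0$.

Put $\tau=\sqrt\eps$ and $s=\tau\sigma$. By \eqref{reg} and \eqref{EE}, this integral equals $\tau E(t,0)\int_\R\mathcal F(\tau,\sigma)\,d\sigma$, with
\[
\mathcal F(\tau,\sigma)=\e^{i\vartheta(0,\tau\sigma)/\tau^2}\,\e^{iL_{\zeta(t,\tau\sigma)-\zeta(t,0)}/\tau}\,\big(\mathcal D^5(\theta\phi)\big)(\tau\sigma).
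\]
Here $\vartheta(0,s)=-\kappa s^2/2+O(s^3)$, and $\mathcal D=(i+L_{\partial_s\zeta}+D_\sigma)\circ(i+g(\tau\sigma)/\tau)^{-1}$. So $\mathcal F$ is smooth up to $\tau=0$. Its last factor is $O(\langle\sigma\rangle^{-5})$ in $\Sch$, and a $\tau$-derivative of any factor costs at most $\langle\sigma\rangle^3$. Hence $\int\mathcal F(\tau,\sigma)\,d\sigma=\int\mathcal F(0,\sigma)\,d\sigma+O(\tau)$, uniformly in $t$.

At $\tau=0$ we undo the integrations by parts on $[-A,A]$. The boundary terms are $O(1/A)$. With $L=L_{F_2X^\flat}$, the Fresnel integral and the spectral theorem give
\[
\int_\R\mathcal F(0,\sigma)\,d\sigma=\lim_{A\to\infty}\int_{-A}^A\e^{-i\kappa\sigma^2/2}\e^{i\sigma L}\phi(0)\,d\sigma=\sqrt{\frac{2\pi}{i\kappa}}\;\e^{iL^2/(2\kappa)}\phi(0).
\]
By \eqref{covariance}, this equals $\vec W(t,0)\,\M_2\mathcal T^\flat\varphi^\flat$.
\end{proof}

\appendix

\section{Localisation in phase space}\label{app:loc}

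\begin{proof}[Proof of Lemma~\ref{lem:loc}]
Let $\lambda(t,z)=\e^{-M(t-t_0)}\langle z\rangle^2$. Since $H$ is subquadratic, we can choose $M$ so that $\partial_t\lambda+\{H,\lambda\}\le-\lambda$ for $t\in I$, in the sense of matrices. Call a family of symbols $r(t,z)$ \emph{exterior} if it is bounded with all its $z$-derivatives and supported in $\{\lambda\ge c\}$ for some $c>\langle z_0\rangle^2$. We show by induction on $n$ that $\|\widehat r\psi\|^2=O(\eps^n)$ for all exterior $r$. The case $n=0$ is clear.

Assume the claim for $n$. Inserting an exterior cut-off equal to $1$ near the support of $r$, we also get $\langle\widehat r\psi,\psi\rangle=O(\eps^n)$. For $c>\langle z_0\rangle^2$, let $\theta_c={\bf 1}_{\lambda>c}\,\e^{-1/(\lambda-c)}$. Then $\partial_t\theta_c^2+\{H,\theta_c^2\}=-b^2$, with the self-adjoint exterior symbol
\[
b=\sqrt2\,\theta_c\,(\lambda-c)^{-1}\big(-\partial_t\lambda-\{H,\lambda\}\big)^{1/2}.
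\]
The function $1-\theta_c^2$ and its derivatives are $O(\langle z\rangle^{-2})$. The symbolic calculus therefore gives
\[
\frac d{dt}\big\langle\widehat{\theta_c^2}\psi,\psi\big\rangle=-\|\widehat b\psi\|^2+\eps\langle\widehat r\psi,\psi\rangle+O(\eps^\infty)\le C\eps^{n+1}
\]
with an exterior $r$. The initial value is $O(\eps^\infty)$, so $\|\widehat{\theta_c}\psi\|^2=O(\eps^{n+1})$. Given any exterior $r$, we can choose $c$ so that $\theta_c$ is bounded below on its support. Then $\widehat r=\widehat{r/\theta_c}\,\widehat{\theta_c}+\eps\widehat{r'}+O(\eps^\infty)$ with $r'$ exterior, and the claim follows for $n+1$.

Symbols vanishing on a large ball are exterior. This proves the lemma in $L^2$. The $\Sigma^k_\eps$ bounds follow from $\|f\|_{\Sigma^k_\eps}^2\le C\|f\|\,\|f\|_{\Sigma^{2k}_\eps}$.
\end{proof}

\section{Optimality of the estimates}\label{app:opt}

Take $d=1$, $N=2$, $\Hs=0$, $h_1=0$ and $z_0=0$. Let $\Pi_j(t)$ project onto $e_j(t)$, where $e_1=(\cos t,\sin t)$ and $e_2=(-\sin t,\cos t)$. Let $\vec V_0=e_1(t_0)$ near $0$. Choose $\varphi_0\ge0$ non-zero and supported in $[-1,1]$, and set $v_0=\WP_0\varphi_0$. For $\psi=c_1e_1+c_2e_2$, the system becomes $\partial_tc_1=c_2$ and $\partial_tc_2=-\frac i\eps\widehat h_2c_2-c_1$. Up to $O(\eps^\infty)$,
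\[
w^{(1)}(t)=-e_2(t)\int_{t_0}^t\U^\eps_{h_2}(t,s)v_0\,ds,\qquad
w^{(2)}(t)=-e_1(t)\int_{t_0}^t\!\int_{t_0}^{s'}\U^\eps_{h_2}(s',s)v_0\,ds\,ds'.
\]
By \eqref{volterra}, $\sup_I\|w^{(n)}\|\le C\sup_I\|\mathcal R_n\|+C\eps$. Here the two components of $\mathcal R_n$ are orthogonal up to $O(\eps^\infty)$. The errors in \eqref{zerohop} and \eqref{w1psi2} are $o(r_m)$. So it suffices to bound $w^{(1)}$ from below for Theorem~\ref{thm:adiabatic}, and $w^{(2)}$ for Theorem~\ref{thm:main}.

\medskip\noindent
\emph{Theorem~\ref{thm:adiabatic}.} For $h_2=\xi$ the trajectory stays in $\Upsilon$, all of whose points are non-degenerate. We have
\[
|w^{(1)}(t_0+T,x)|=\eps^{1/4}\int_{(x-T)/\sqrt\eps}^{x/\sqrt\eps}\varphi_0(y)\,dy,
\]
whose norm is at least $c\,\eps^{1/4}$. For $h_2=t^m$ and $I=[-1,1]$, the norm of $w^{(1)}(0)$ is $\|\varphi_0\|\,|\int_{-1}^0\e^{is^{m+1}/((m+1)\eps)}ds|\ge c\,\eps^{1/(m+1)}$.

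\medskip\noindent
\emph{Theorem~\ref{thm:main}, $m=1$.} Take $h_2=t$ and $I=[-1,1]$. Logarithms of this kind are known for ordinary differential equations \cite{Hag89}. For $s'\le-\sqrt\eps$,
\[
\int_{-1}^{s'}\e^{i(s^2-s'^2)/(2\eps)}ds=\frac\eps{is'}+O\big(\eps+\eps^2|s'|^{-3}\big),
\]
and this integral is always $O(\sqrt\eps)$. Hence $\|w^{(2)}(0)\|=\frac12\eps|\log\eps|\,\|\varphi_0\|+O(\eps)$.

\medskip\noindent
\emph{Theorem~\ref{thm:main}, $m\ge2$.} Take $h_2=\xi+V(t-x)$, where $V\in\mathcal C_0^\infty(\R,\R)$ and $V(r)=r^m$ for $|r|\le1$. Let $I=[-\delta,\delta]$ with $\delta<\min(\delta^\flat,1/2)$. Then $g(s)=-s^m$, and Assumption~\ref{ass} holds. The propagator is
\[
\U^\eps_{h_2}(s',s)v_0(x)=\e^{-i(s'-s)V(s'-x)/\eps}\,v_0(x-s'+s).
\]
Let $2\sqrt\eps\le x\le\delta/2$. We use the variables $r=s'-x$ and $y$, where $u=s'-s=x-\sqrt\eps\,y$. Then
\[
|w^{(2)}(\delta,x)|=\eps^{1/4}\Big|\int_{-1}^1\varphi_0(y)\int_{-\delta-\sqrt\eps y}^{\delta-x}\e^{-iur^m/\eps}\,dr\,dy\Big|.
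\]
Here $x/2\le u\le3x/2$, so $\eps/u\le\sqrt\eps$. The inner integral equals $c_m(\eps/u)^{1/m}+O(\eps/u)$, where $c_m=\int_\R\e^{-ir^m}dr\neq0$. Since $\varphi_0\ge0$, we obtain for small $\eps$
\[
\|w^{(2)}(\delta)\|^2\ge c\,\eps^{\frac12+\frac2m}\int_{2\sqrt\eps}^{\delta/2}x^{-2/m}\,dx\ge c'\,r_m(\eps)^2.
\]

\section{The expansion to any order}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{projected}, $w=w^{\rm in}+(\K+\eps\K')w+O(\eps^\infty)$. Here $w_j^{\rm in}(t)=\V_j(t,t_0)P_j(t_0)\psi_0$, and $\K'$ is the uniformly bounded Volterra operator built from the $\widehat{d_j^\eps}$. Suppose that $\|\K^2\|=O(\eps^c)$ for some $c\in(0,1]$, as an operator on $\mathcal C(I,L^2)^2$. Then
\[
w=\sum_{l<2n}(\K+\eps\K')^lw^{\rm in}+O(\eps^{cn}),
\]
and the theorem follows by expanding each term with Proposition~\ref{prop:wp} and \eqref{intertwine}.

By Fubini's theorem, the bound on $\K^2$ follows from the operator norm estimate
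\begin{equation}\label{opnorm}
\Big\|\int_K\V_j(t_0,s)\,\widehat b(s)\,\V_{j'}(s,t_0)\,ds\Big\|_{\mathcal L(L^2)}\le C\eps^c
\end{equation}
for smooth compactly supported $b$, uniformly in the interval $K\subset I$. We use a partition of unity, and we take adjoints when necessary, which exchanges $j$ and $j'$. So we may assume that $b$ is supported in a flow box of $h_{j'}$ in which $|\partial_s^l\,G(s,\Phi_{j'}^{s,t_0}(z))|$ is bounded below, for some $l\ge0$.

Let $\mu=\eps^\nu$, and let $\theta\in\mathcal C_0^\infty(\R)$ equal $1$ near $0$. Write $b=b_0+Gb_1$ with $b_0=\theta(G/\mu)b$. Every seminorm of $b_0$ and $b_1$ is bounded by a power of $1/\mu$. Only finitely many seminorms enter the remainders below, and we fix $\nu\in(0,1/2)$ so small that they are $O(\eps^{-1/4})$. Then
\[
\partial_s\big(\V_j(t_0,s)\widehat{b_1}\V_{j'}(s,t_0)\big)=\pm\frac i\eps\,\V_j(t_0,s)\,\widehat{Gb_1}\,\V_{j'}(s,t_0)+O(\eps^{-1/4}),
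\]
so $Gb_1$ contributes $O(\eps^{3/4})$ to \eqref{opnorm}. If $l=0$, then $b_0=0$ for small $\eps$. If $l\ge1$, Egorov's theorem gives
\[
\int_K\|\widehat{b_0}(s)\V_{j'}(s,t_0)f\|^2ds=\langle\widehat{b_2}f,f\rangle+O(\eps^{1/2})\|f\|^2,
\]
where
\[
b_2(z)=\int_KR^*\,(b_0^*b_0)(s,\Phi_{j'}^{s,t_0}(z))\,R\,ds
\]
and $R=R(s,t_0,z)$ is the unitary matrix of Proposition~\ref{prop:wp} for $\V_{j'}$. The sublevel set estimate yields $|\partial^\alpha b_2|\le C_\alpha\mu^{1/l-|\alpha|}$. Since $\mu\ge\sqrt\eps$, the Calder\'on--Vaillancourt theorem gives $\|\widehat{b_2}\|_{\mathcal L(L^2)}\le C\mu^{1/l}$. The Cauchy--Schwarz inequality in $s$ then proves \eqref{opnorm}.
\end{proof}

\end{document}
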